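\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\fre}{\mathfrak{e}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\caU}{\mathcal{U}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Hermitian forms and complementary series]
{Translation of Hermitian forms and\\ complementary series for complex groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that signatures of invariant Hermitian forms on irreducible representations of a complex semisimple group form coherent families. As a consequence, every complementary series meets each coset of its character lattice in points of an empty sphere. For irreducible principal series, a single quadratic equality is necessary and sufficient for unitarity.
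\end{abstract}

\maketitle

\section{Introduction}

Parthasarathy's Dirac inequality \cite{P} is a quadratic test for unitarity. The unitary representations for which it is sharp are those with non-zero Dirac cohomology \cite{HP}. For complex groups they have been classified: see Dong \cite{D} for $E_6$, and \cite{BDW,DW,BW} for the classical types, $E_7$ and $E_8$. The motivation given in \cite{D} was to understand the whole unitary dual.

Let $G$ be a simply connected complex semisimple group. Its unitary dual is known in the classical types \cite{V3,B} and in rank two \cite{Du2}. In general there are a recursive algorithm \cite{ALTV}, a Hodge-theoretic criterion \cite{DV}, and the fundamental parallelepiped (FPP) bound \cite{DM1}. The Dirac inequality says little about complementary series, since it holds automatically for parameters shorter than $\rho/2$. In this paper we find other quadratic inequalities, which are equalities on the complementary series.

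Let $K$ be a maximal compact subgroup of $G$, with maximal torus $T$. Write $\Delta$ for the root system, $V$ for its real span, $W$ for the Weyl group, and $P\supseteq Q$ for the weight and root lattices. We view $e^\mu$ as the function $x\mapsto e^{i(\mu,x)}$ on $V$, and let $\Av$ denote averaging over $W$. The signatures of a Hermitian module $X$ on all $K$-types are recorded by one Laurent polynomial $f_X\in\bbR[P]^W$, see Section \ref{sec-sig}.

For $\lambda\in V$, let $\Delta_\lambda$ be the system of integral roots and $W_\lambda$ its Weyl group. Let $X$ be irreducible and Hermitian, with regular dominant left infinitesimal character $\lambda$. If $\xi\in\lambda+P$ is dominant for $\Delta_\lambda^+$, translating on both sides gives a module $X_\xi$, which is irreducible or zero. It inherits a form from $X$. Every irreducible Hermitian module with real infinitesimal character is some $X_\xi$.

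\medskip
\noindent\textbf{Theorem A.}
\emph{There is a function $C_X$, analytic near $0\in V$, such that $e^{2\lambda}C_X$ is rational on $T$ and
$$
f_{X_\xi}=\Av\big(e^{2\xi}\,C_X\big)
$$
for all such $\xi$. Moreover, let $|\Delta|-2a$ be the Gelfand--Kirillov dimension of $X$. Then no irreducible representation of $W_\lambda$ occurring in $S^j(V)$ with $j<a$ occurs in the span of $W_\lambda\cdot C_X$.}
\medskip

Thus signatures obey the translation principle just as characters do, with $2\xi$ in place of $\xi$. The form on $X$ and its translates are governed by one function, however many reducibility walls lie between the parameters. The proof uses the fact that a complex group has two commuting sets of translation functors.

Our main application concerns arbitrary complementary series. Let $L$ be a Levi subgroup with roots $\Delta_L$, and let $Y$ be any irreducible representation of $L$ with real infinitesimal character. Let $w\in W$ normalize $L$ and carry $Y$ to its Hermitian dual. Put
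$$
\fre=\{\chi\in V\mid \chi\perp\Delta_L,\ w\chi=-\chi\},\qquad r=\dim\fre,\qquad \Lambda=P\cap\fre .
$$
For $\chi\in\fre$, let $I(\chi)$ be induced from $Y\otimes\bbC_{(\chi,\chi)}$, and set
$$
\caU=\{\chi\in\fre\mid I(\chi)\text{ is irreducible and unitary}\}.
$$
A sphere in $\fre$ is \emph{empty} for a coset of $\Lambda$ if no point of the coset lies strictly inside it.

\medskip
\noindent\textbf{Theorem B.}
\emph{The points of $\caU$ in any coset of $\Lambda$ lie on a sphere which is empty for that coset. Consequently:
\begin{itemize}
\item[a)] each coset contains at most $2^r$ points of $\caU$, and the volume of $\caU$ is at most $2^r$ times the covolume of $\Lambda$;
\item[b)] if $Y$ is Hermitian, $\chi\in\caU$ and $2\chi\in\Lambda$, then $\chi$ is a shortest vector of $\chi+\Lambda$.
\end{itemize}}
\medskip

The bound in (a) depends only on $r$, and it is attained for $SL(2,\bbC)^r$. For the spherical principal series of $E_8$ it allows at most $256$ dominant alcoves, whereas the FPP contains $696729600$.

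For principal series we locate the sphere and prove a converse. By Section \ref{sec-red}, it suffices to treat spherical principal series of groups with $-1\in W$. \emph{Alcoves} are cut out by the hyperplanes $\langle\lambda,\alpha^\vee\rangle\in\bbZ$. They are permuted by $W\ltimes Q$, and $A_0$ is the fundamental one. Take the highest short root of each component of $\Delta$, pass to the roots orthogonal to these, and repeat. This produces orthogonal positive roots $\beta_1,\dots,\beta_l$, where $l=\dim V$; their coroots form Kostant's cascade. Put
\begin{equation}\label{def-c}
c=\tfrac14(\beta_1+\dots+\beta_l).
\end{equation}

\noindent\textbf{Theorem C.}
\emph{Assume $-1\in W$. Let the spherical principal series $X(\lambda,\lambda)$ be irreducible, with $\lambda$ in the closure of $yA_0$, $y\in W\ltimes Q$. Then $\|y(c)\|\geq\|c\|$, and $X(\lambda,\lambda)$ is unitary if and only if equality holds. So the dominant unitary alcoves correspond to the points of $Q$ nearest to $c$.}
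\medskip

The unitary alcoves themselves were known in the classical types and $G_2$ \cite{B,Du2}, and Ciubotaru \cite{C} recently obtained them for all simply laced complex groups. What is new in Theorem C is the criterion, its uniform proof and, as far as we know, the case of $F_4$. It explains the numbers $8$ and $16$ for $E_7$ and $E_8$ as numbers of vertices of holes in the root lattice.

Finally, we return to the kind of parameters studied in \cite{D}, without assuming that $2\lambda$ is integral. Put $\pi(\xi)=\prod_{\alpha\in\Delta^+_\lambda}\langle\xi,\alpha^\vee\rangle$.

\medskip
\noindent\textbf{Theorem D.}
\emph{Let $X$ be irreducible and unitary, with maximal annihilator and regular dominant left infinitesimal character $\lambda\in V$. Assume that $\Delta_\lambda$ spans $V$. If $\xi\in\lambda+P$ is regular, then either $|\pi(\xi)|>\pi(\lambda)$, or $|\pi(\xi)|=\pi(\lambda)$ and $\|\xi\|\geq\|\lambda\|$.}
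\medskip

This points in the opposite direction to the work of Davis and Mason-Brown \cite{DM2}, who deduce unitarity from minimality of the infinitesimal character. Theorems B and D are necessary conditions only. We do not obtain the full unitary dual of $F_4$, $E_7$ or $E_8$.

We use Vogan's theory of signature characters \cite{V2} and the projective functors of Bernstein and Gelfand \cite{BG}. A relative of Theorem A is the Hecke module on involutions of Lusztig and Vogan \cite{LV}, whose parameter is squared. Proving unitarity on a wall through the origin, as in Section \ref{sec-C}, is an idea from \cite{B,BC}.

Section 2 fixes notation and gives a positivity lemma. Section 3 treats wall crossing. Theorem A is proved in Sections 4 and 5, and Theorems B, C and D in Sections 6, 7 and 8.

\section{Preliminaries}

All modules are Harish-Chandra modules of finite length with real infinitesimal characters. They carry commuting left and right actions of the complex Lie algebra $\frg$ of $G$. We write $Z^h$ for the Hermitian dual of $Z$ and $\Dim Z$ for its Gelfand--Kirillov dimension. A \emph{Hermitian module} comes with a non-degenerate invariant Hermitian form.

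\subsection{Principal series}
We use Zhelobenko parameters as in \cite{D}; for the facts below see \cite{Du1}. For $\lambda_L,\lambda_R\in V$ with $\lambda_L-\lambda_R\in P$, let $X(\lambda_L,\lambda_R)$ be the principal series induced from $\bbC_{(\lambda_L,\lambda_R)}$. It has $T$-parameter $\mu=\lambda_L-\lambda_R$ and $A$-parameter $\nu=\lambda_L+\lambda_R$. It is reducible if and only if $\langle\lambda_L,\alpha^\vee\rangle$ and $\langle\lambda_R,\alpha^\vee\rangle$ are both positive integers for some root $\alpha$.

The lowest $K$-type subquotients $J(\lambda_L,\lambda_R)$ exhaust the irreducible modules. Such a module admits an invariant form if and only if some element of $W$ fixes $\mu$ and negates $\nu$. If $F$ is a finite-dimensional holomorphic representation, tensoring with $F$ adds the weights of $F$ to $\lambda_L$, and tensoring with $F^h$ subtracts them from $\lambda_R$.

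\subsection{Signature functions}\label{sec-sig}
For $u=\sum u_\mu e^\mu\in\bbR[P]^W$ and a $K$-type $E$, put
$$
u[E]=\sum_\mu u_\mu\dim E_\mu=\int_T u\,\overline{\chi_E}.
$$
These numbers determine $u$. Define $m_Z\in\bbR[P]^W$ by $m_Z[E]=\dim\Hom_K(E,Z)$. It exists because principal series span the Grothendieck group, and $m_{X(\lambda_L,\lambda_R)}=\Av(e^{\lambda_L-\lambda_R})$.

If $Z$ is Hermitian, define $f_Z$ by $f_Z[E]=p-q$, where $(p,q)$ is the signature on $\Hom_K(E,Z)$. Its existence is shown in Section 3. The form is definite if and only if $f_Z=\pm m_Z$. By Frobenius reciprocity, unitary parabolic induction acts on $m_Z$ and $f_Z$ by $\Av$.

The module $F\otimes F^h$ has a tautological invariant form. Under $K$ it is $F\otimes F$, with the form positive on $S^2F$ and negative on $\wedge^2F$. Hence
\begin{equation}\label{psi}
f_{Z\otimes F\otimes F^h}=\psi(\chi_F)\,f_Z,\qquad\text{where }\psi(e^\kappa)=e^{2\kappa}.
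\end{equation}

\subsection{Positivity}
Let $\Gamma_t(u)=\sum u_\mu e^{-t\|\mu\|^2}$. This is the mean of $u(x)$ for the Gaussian on $V$ of variance $2t$ in each direction. By averaging Taylor series term by term, we extend $\Gamma_t$ to analytic germs at $0$, with values in $\bbC[[t]]$. It is unchanged by $\Av$.

\begin{lemma}\label{lemma-pos}
Let $u\in\bbR[P]^W$ satisfy $u[E]\geq0$ for all $E$. Suppose that the even part of $u$ vanishes to order at least $2j$ at $0$. Then $\Gamma_t(u)=kt^j+O(t^{j+1})$ with $k\geq0$. If $u=m_Z$ and $\Dim Z=|\Delta|-2j$, then $k>0$.
\end{lemma}

\begin{proof}
Let $h_t=\sum_E\dim E\,e^{-t\omega(E)}\chi_E$ be the heat kernel of $K$, where $\omega$ is the Casimir eigenvalue. As $t\to0$, it decreases rapidly away from the identity. Near the identity it is a constant times
$$
t^{-\dim K/2}e^{-\|x\|^2/4t}\big(e^{t\|\rho\|^2}J(x)+O(t^\infty)\big),
$$
with $J$ even and $J(0)=1$, see \cite{F}. So for a constant $k_0>0$,
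$$
\sum_E u[E]\dim E\,e^{-t\omega(E)}=\int_T u\,h_t=k_0\,t^{-|\Delta|/2}\big(kt^j+O(t^{j+1})\big).
$$
The left side is non-negative. For $u=m_Z$ it has exact order $t^{-\Dim Z/2}$, since the $K$-types of $Z$ of norm at most $R$ span a space whose dimension has order $R^{\Dim Z}$ \cite{V1}.
\end{proof}

The lemma applies in particular to $u=m_Z\pm f_Z$.

\subsection{A reduction}\label{sec-red}
Let $X$ be an irreducible Hermitian principal series with parameters $\mu,\nu$. Choose positive roots orthogonal to $\mu$ so that $\nu$ is dominant for them. The longest element of the stabilizer of $\mu$ is then an involution negating $\nu$. Its $(-1)$-eigenspace is spanned by the roots of a Levi subgroup $M$, on whose span $-1\in W_M$. Thus $X$ is unitarily induced from $X^M(\nu/2,\nu/2)$ twisted by a unitary character, and
\begin{equation}\label{red}
f_X=\pm\Av\big(e^\mu f_{X^M(\nu/2,\nu/2)}\big).
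\end{equation}
The induced form is definite exactly when the inducing form is. A superscript $M$ always refers to the derived group of $M$.

\section{Wall crossing}

Assume for the moment that $-1\in W$. Normalize the form on $X(\lambda,\lambda)$ to be positive on the spherical vector. Its signature is constant on each alcove $A$; call the corresponding function $f_A$. We have $f_{wA}=f_A$ for $w\in W$. Also $f_{A_0}=1$, since $X(0,0)$ is irreducible and unitary.

For a root $\alpha$, let $M=M_\alpha$ be the Levi subgroup with roots $\Delta\cap\alpha^\perp$. Since $-s_\alpha\in W$, these roots span $\alpha^\perp$, and $-1\in W_M$.

\begin{lemma}\label{lemma-wall}
Each $f_A$ exists and $f_A(0)=\pm1$. Put $g_A=f_A(0)f_A$. Let $A$, $A'$ be adjacent along $\langle\lambda,\alpha^\vee\rangle=k$, and let $B$ be the alcove of $M_\alpha$ containing the projection of their common facet to $\alpha^\perp$. Then
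\begin{equation}\label{wall}
g_A+g_{A'}=2\Av\big(e^{k\alpha}g^M_B\big).
\end{equation}
\end{lemma}

\begin{proof}
We use induction on the rank. Let $\lambda$ lie in the open common facet.

If $k=0$, then $X(\lambda,\lambda)$ is irreducible. By \eqref{red}, $f_A=f_{A'}=\Av(f^M_B)$, which gives the claim for this pair.

Let $k\neq0$. We may take $\lambda$ dominant and $k>0$. As $W_\lambda$ has order two, $X(\lambda,\lambda)$ has length two, with irreducible submodule $Z=X(\lambda,s_\alpha\lambda)$. By \eqref{red}, $f_Z=\pm\Av(e^{k\alpha}g^M_B)$.

The form is given by the long intertwining operator, a product of rank one operators indexed by the positive roots $\beta$. Up to a fixed invertible factor, the one for $\beta$ acts on the $(2n+1)$-dimensional $SU(2)$-type by $\prod_{j=1}^n(j-s)/(j+s)$, where $s=\langle\lambda,\beta^\vee\rangle$ \cite{Du1}. Only the factor for $\alpha$ is singular, and its zeros are simple. So the Jantzen filtration across the wall has two layers, the lower one being $Z$. By \cite[Section 3]{V2},
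$$
f_A-f_{A'}=\pm2\Av\big(e^{k\alpha}g^M_B\big).
$$
Now move along a gallery from $A_0$, and suppose that $f_A$ exists with $f_A(0)=\pm1$. Then $f_{A'}$ exists, and $f_{A'}(0)=f_A(0)\pm2$. Lemma \ref{lemma-pos} for $1\pm f_{A'}$ gives $|f_{A'}(0)|\leq1$. Hence $f_{A'}(0)=-f_A(0)$. This proves \eqref{wall} up to sign, and evaluation at $0$ fixes the sign.
\end{proof}

Now let $G$ be arbitrary again.

\begin{lemma}\label{lemma-finite}
For every Hermitian module $Z$ the function $f_Z$ exists. If $Z$ is irreducible, $f_Z$ is a sum of at most $N$ functions $\pm\Av(e^\mu g^M_B)$, where $N$ depends only on $G$.
\end{lemma}

\begin{proof}
The signature of a Hermitian module is a sum, with signs, of the signatures of some of its composition factors \cite[Section 3]{V2}. So let $Z$ be irreducible, with parameters $\mu,\nu$.

For $t$ slightly larger than $1$, the principal series with parameters $\mu,t\nu$ is irreducible, and \eqref{red} applies to it. Its signature is the sum of those of the Jantzen layers at $t=1$. The top layer is $Z$. All other composition factors have the same infinitesimal character and a larger lowest $K$-type. The lengths of principal series, and the number of irreducibles with a given infinitesimal character, are bounded in terms of $G$. Downward induction on the lowest $K$-type finishes the proof.
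\end{proof}

\section{Translation of Hermitian forms}\label{sec-trans}

Let $X$ be irreducible and Hermitian, with regular dominant left infinitesimal character $\lambda$. Let $U_\lambda$ be the corresponding quotient of $U(\frg)$. Write $M(\xi)$ for the Verma module of highest weight $\xi-\rho$, and $L(\xi)$ for its simple quotient.

A \emph{projective functor} $\theta$ is a direct summand of a functor $F\otimes(\cdot)$ on $U_\lambda$-modules. We need the following facts from \cite{BG}.
\begin{itemize}
\item[$\bullet$] The endomorphisms of $F\otimes(\cdot)$ are given by $\mathcal A_F=(U_\lambda\otimes\operatorname{End}F)^G$.
\item[$\bullet$] The map $\theta\mapsto[\theta M(\lambda)]$ identifies the split Grothendieck group of projective functors with the free abelian group on the $[M(\xi)]$, $\xi\in\lambda+P$.
\item[$\bullet$] For $u\in W_\lambda$, the class $[\theta M(u\lambda)]$ is obtained from $[\theta M(\lambda)]$ by applying $u$ to the parameters.
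\end{itemize}

An element $p\in\mathcal A_F$ acts on the Hermitian module $X\otimes F\otimes F^h$ through $F$ and the left copy of $\frg$. Its adjoint $p^\dagger$ acts through $F^h$ and the right copy. Therefore \emph{$p^\dagger$ commutes with all of $\mathcal A_F$}.

If $\theta$ is the image of an idempotent $e\in\mathcal A_F$, then $ee^\dagger$ is a self-adjoint idempotent. Its image is a Hermitian module. It is obtained by applying $\theta$ on the left and the Hermitian dual functor on the right. Let $\Phi(\theta)$ be its signature function. For the translation functor from $\lambda$ to $\xi$, which has class $[M(\xi)]$, this module is $X_\xi$.

\begin{lemma}\label{lemma-add}
The function $\Phi(\theta)$ depends only on the isomorphism class of $\theta$, and it is additive in $\theta$. It vanishes if $\theta X=0$. Moreover, $\Phi(F\otimes\theta)=\psi(\chi_F)\Phi(\theta)$.
\end{lemma}

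\begin{proof}
After enlarging $F$, two isomorphic functors are given by idempotents $e=qp$ and $e'=pq$, with $p\in e'\mathcal A_Fe$ and $q\in e\mathcal A_Fe'$. Put $S=pq^\dagger$. By the commutation above,
$$
S^\dagger S=(qp)(qp)^\dagger=ee^\dagger,\qquad SS^\dagger=(pq)(pq)^\dagger=e'e'^\dagger .
$$
So $S$ is an isometry between the two Hermitian modules.

If $e=e_1+e_2$ is a sum of orthogonal idempotents, then
$$
ee^\dagger=e_1e_1^\dagger+e_2e_2^\dagger+\big(e_1e_2^\dagger+e_2e_1^\dagger\big)
$$
is an orthogonal decomposition into three parts. The idempotents $e_1e_2^\dagger$ and $e_2e_1^\dagger$ are adjoint and have product zero. Their images are thus complementary isotropic subspaces of the third part, which has signature zero. This proves additivity. The next assertion is clear, and the last one is \eqref{psi}.
\end{proof}

So $\Phi$ extends to a linear function on the Grothendieck group. Write $\Phi(\xi)$ for its value on $[M(\xi)]$.

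\begin{prop}\label{prop-R}
There is a unique rational function $R$ on $T$ such that
\begin{equation}\label{R}
\Phi(\lambda+\kappa)=\Av\big(e^{2\kappa}R\big)\qquad(\kappa\in P).
\end{equation}
Near $0$, it can have poles only along root hyperplanes.
\end{prop}

\begin{proof}
Define a linear map $\varphi$ on $\bbC[P]$ by $\varphi(e^\kappa)=\Phi(\lambda+\kappa)$. By Lemma \ref{lemma-add}, $\varphi(bh)=\psi(b)\varphi(h)$ for $b\in\bbC[P]^W$. Extend $\varphi$ to the fraction field $\mathcal K$, which has degree $|W|$ over $\mathcal K^W$.

The maps $\psi\circ w$, $w\in W$, are distinct field homomorphisms with the same semilinearity. By Dedekind's lemma they form a $\mathcal K$-basis of the space of such semilinear maps. Hence $\varphi=|W|^{-1}\sum_wR_w\,\psi\circ w$ for unique $R_w\in\mathcal K$. The values of $\varphi$ are $W$-invariant, so $R_w=wR_1$.

By Cramer's rule, $R=R_1$ is regular at any point $x$ where the characters $\kappa\mapsto e^{2\kappa}(wx)$, $w\in W$, are distinct. Near $0$ this holds off the root hyperplanes.
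\end{proof}

We put $C_X=e^{-2\lambda}R$.

\section{Proof of Theorem A}

\subsection{Spherical principal series}\label{sec-RA}
Assume that $-1\in W$. Apply Proposition \ref{prop-R} to $X(\lambda,\lambda)$, with $\lambda$ in an alcove $A$ and the form normalized to give $g_A$. There are no integral roots, so $X_{\lambda+\kappa}=X(\lambda+\kappa,\lambda+\kappa)$. Thus $\Phi(\lambda+\kappa)=\pm g_{A+\kappa}$ for every $\kappa\in P$.

Evaluate $\sum_\kappa\dim F_\kappa\,\Phi(\lambda+\kappa)=\psi(\chi_F)g_A$ at $0$. The right side gives $\dim F$, so all the signs are $+$. We obtain rational functions $R_A$ with $g_{A+\kappa}=\Av(e^{2\kappa}R_A)$. By uniqueness,
\begin{equation}\label{equiv}
R_{A+\kappa}=e^{2\kappa}R_A\quad(\kappa\in P),\qquad R_{wA}=wR_A\quad(w\in W).
\end{equation}
Apply \eqref{wall} to $A+\kappa$ and $A'+\kappa$. We have $2\kappa=\langle\kappa,\alpha^\vee\rangle\alpha+2\kappa'$, with $\kappa'$ the projection to $\alpha^\perp$. So uniqueness also gives
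\begin{equation}\label{wall-R}
R_A+R_{A'}=2e^{k\alpha}R^M_B .
\end{equation}

\begin{lemma}\label{lemma-RA}
The function $R_A$ is analytic near $0$, and $R_A(0)=1$.
\end{lemma}

\begin{proof}
By induction on the rank, the right side of \eqref{wall-R} is analytic near $0$. A gallery from $A$ to $A+\kappa$ then shows that $(1\pm e^{2\kappa})R_A$ is analytic near $0$, for one of the signs. In rank at least two, take $\kappa$ not proportional to a given root $\alpha$. This excludes a pole along $\alpha^\perp$. In rank one, $A$ and $A+\alpha/2$ are adjacent, so $(1+e^\alpha)R_A$ is analytic. Finally, $R_A(0)=g_A(0)=1$.
\end{proof}

\subsection{Analyticity}
Let $G$ and $X$ be arbitrary. Every alcove is $W$-conjugate to a translate of $A_0$. So by Lemma \ref{lemma-RA}, all the functions $g^M_B$ are uniformly bounded on a neighborhood of $0$ in $V$. By Lemma \ref{lemma-finite}, the same holds for the functions $f_{X_\xi}$.

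Let $x$ be a regular point of a small such neighborhood. By \eqref{R}, $R(x)/|W|$ is the limit of the averages of $e^{-2\kappa}(x)f_{X_{\lambda+\kappa}}(x)$ over large boxes of dominant weights $\kappa$. Hence $R$ is bounded at these real points. It therefore has no pole along a root hyperplane, and $C_X$ is analytic near $0$.

\subsection{Weyl group types}
Let $\mathcal S$ be the set of irreducible representations of $W_\lambda$ occurring in some $S^j(V)$ with $j<a$. Identify the span of the $[M(u\lambda)]$, $u\in W_\lambda$, with functions on $W_\lambda$, and make this basis orthonormal. Put $d=|\Delta^+|-a$, so that $\Dim X=2d$.

We use Joseph's theorem \cite{Jo}: if $[L(y\lambda)]=\sum_ua_u[M(u\lambda)]$, then $\sum_ua_u(u\xi,x)^j=0$ for all $\xi,x\in V$ and all $j<|\Delta^+|-\Dim L(y\lambda)$. Hence the matrix coefficients of any $\sigma\in\mathcal S$ are orthogonal to all $[L(y\lambda)]$ with $\Dim L(y\lambda)\leq d$.

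Let $\theta_y$ be the indecomposable projective functor taking $M(\lambda)$ to the projective cover of $L(y\lambda)$. By BGG reciprocity, the classes $z_y=[\theta_yM(\lambda)]$ form the basis dual to the $[L(y\lambda)]$. So the character $\chi_\sigma$ is a linear combination of the $z_y$ with $\Dim L(y\lambda)>d$.

For such $y$ we have $\theta_yX=0$. Indeed, $\theta_y$ is tensoring with an indecomposable projective Harish-Chandra bimodule, whose simple top has dimension $2\Dim L(y\lambda)$ \cite{BG,Ja}. If $\theta_yX\neq0$, then this top is a right module over $U(\frg)$ modulo the left annihilator of $X$. That forces $2\Dim L(y\lambda)\leq2d$.

Thus $\Phi(\theta\circ\theta_y)=0$ for every projective functor $\theta$. By the third fact in Section \ref{sec-trans}, for all $\xi\in\lambda+P$,
$$
0=\sum_{u\in W_\lambda}\chi_\sigma(u)\Phi(u\xi)=\Av\Big(e^{2\xi}\sum_{u\in W_\lambda}\chi_\sigma(u)\,u^{-1}C_X\Big).
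$$
By independence of characters, the inner sum is zero. This completes the proof of Theorem A.\hfill\qed

\medskip
Let $x'$ denote the projection of $x\in V$ to the span of $\Delta_\lambda$.

\begin{lemma}\label{lemma-order}
For $\xi\in\lambda+P$, the $W_\lambda$-average of $e^{2\xi}C_X$ vanishes to order at least $2a$ along $x'=0$.
\end{lemma}

\begin{proof}
An analytic function with no component in $\mathcal S$ vanishes to order $a$ along $x'=0$, as its Taylor expansion in $x'$ shows. This applies to $C_X$. Representations of $W_\lambda$ are self-dual, so the components of $e^{2\xi}$ in $\mathcal S$ do not contribute to the average. The rest of $e^{2\xi}$ also vanishes to order $a$.
\end{proof}

\section{Complementary series}

We prove Theorem B. Let $\chi\in\caU$, let $(\lambda,\lambda_R)$ be the infinitesimal character of $Y\otimes\bbC_{(\chi,\chi)}$, and write $\Dim I(\chi)=|\Delta|-2a$. Suppose first that $\chi$ is \emph{generic}, meaning that $\Delta_\lambda\perp\fre$.

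Fix $\kappa\in\Lambda$, and let $F$ have extremal weight $\kappa$. We claim that translating $I(\chi)$ on both sides from $\lambda$ to $\lambda+\kappa$ gives $I(\chi+\kappa)$. The module $I(\chi)\otimes F$ is filtered by induced modules with left infinitesimal characters $\lambda+\kappa'$, where $\kappa'$ is a weight of $F$. If $\lambda+\kappa'=u(\lambda+\kappa)$ with $u\in W$, then $u\in W_\lambda$. So $u\kappa=\kappa$, and $\kappa'-\kappa=u\lambda-\lambda$ is orthogonal to $\kappa$. As $\|\kappa'\|\leq\|\kappa\|$, we get $\kappa'=\kappa$. The same argument applies on the right, because $\lambda_R+\kappa$ is conjugate to $-(\lambda+\kappa)$ and $-\kappa=w\kappa$ is an extremal weight of $F$. The claim follows.

Choose positive roots making $\lambda$ dominant. Write $I(\chi)=X_\lambda$ with $X$ irreducible of regular infinitesimal character. Then $X$ is Hermitian, since $X^h$ has the same translate, and $\Dim X=\Dim I(\chi)$. We choose its form so that $I(\chi)$ is positive. By the claim, $I(\chi+\kappa)=X_{\lambda+\kappa}$.

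Let $D$ be the $W_\lambda$-average of $e^{2\lambda}C_X$. Since $W_\lambda$ fixes $\kappa$, Theorem A shows that $I(\chi+\kappa)$ has signature function
$$
f_\kappa=\Av\big(e^{2\kappa}D\big).
$$
Its $K$-types do not depend on $\kappa$, and they are given by $m=f_0$.

By Lemma \ref{lemma-order}, $D=D_{2a}+D_{2a+1}+\cdots$ with $D_j$ homogeneous of degree $j$, and $D_{2a}$ depends only on $x'$. By Lemma \ref{lemma-pos}, $\Gamma_t(D_{2a})=kt^a$ with $k>0$. Now
$$
m-f_\kappa=\Av\big((1-e^{2\kappa})D\big)
$$
vanishes to order $2a+1$. Its part of degree $2a+2$ is
$$
\Av\big(2(\kappa,x)^2D_{2a}-2i(\kappa,x)D_{2a+1}\big).
$$
The Gaussian variables $(\kappa,x)$ and $x'$ are independent, and $(\kappa,x)^2$ has mean $2t\|\kappa\|^2$. The second term is linear in $\kappa$. So there is $b\in\fre$, independent of $\kappa$, with
$$
\Gamma_t(m-f_\kappa)=4k\big(\|\kappa-b\|^2-\|b\|^2\big)t^{a+1}+O(t^{a+2}).
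$$
Lemma \ref{lemma-pos} now gives
\begin{equation}\label{sphere}
\|\kappa-b\|\geq\|b\|\qquad\text{for all }\kappa\in\Lambda .
\end{equation}
If $I(\chi+\kappa)$ is unitary, then $f_\kappa=\pm m$. The sign is $+$, because $f_\kappa$ and $m$ have the same non-zero part of degree $2a$. So equality holds in \eqref{sphere}. Thus the sphere with center $\chi+b$ and radius $\|b\|$ has the required properties.

Two points of a coset on an empty sphere cannot differ by a non-zero element of $2\Lambda$, as their midpoint would be a point of the coset inside the sphere. So there are at most $2^r$ such points.

Now drop the genericity assumption. Irreducibility of $I(\chi)$ is an open condition \cite{SV}, and the signature is locally constant where it holds. So $\caU$ is open in $\fre$. Any finite subset of $\caU\cap(\chi+\Lambda)$ can therefore be moved into a generic coset by a small translation, staying in $\caU$. Hence it lies on an empty sphere and has at most $2^r$ elements. It follows that the whole intersection is finite and lies on an empty sphere. The volume bound in (a) follows by integrating over $\fre/\Lambda$.

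In the situation of (b), $I(-\chi)\cong I(\chi)^h$ is also unitary, and $-\chi\in\chi+\Lambda$. The sphere passes through $\pm\chi$. If $z$ is its center, its squared radius is thus $\|\chi\|^2+\|z\|^2$. For $\chi'\in\chi+\Lambda$, neither $\chi'$ nor $-\chi'$ lies inside it. Adding the two inequalities gives $\|\chi'\|\geq\|\chi\|$.\hfill\qed

\begin{example}
Let $G=SL(2n,\bbC)$, let $L=S(GL(n)\times GL(n))$, and let $Y$ be trivial. Then $\Lambda=\bbZ\varpi_n$. Stein's complementary series is $\{s\varpi_n\mid -1<s<1\}$. So Theorem B(a) is sharp here for every $n$.\hfill\qed
\end{example}

\section{Unitary principal series}\label{sec-C}

Assume that $-1\in W$. Using Lemma \ref{lemma-RA}, define $c_A\in V$ and $q_A\in\bbR$ by
$$
R_A(x)=1+2i(c_A,x)+O(\|x\|^2),\qquad q_A=-\nabla^2R_A(0)=-\nabla^2g_A(0).
$$
By \eqref{equiv}, we have $c_{yA}=y(c_A)$ for $y\in W\ltimes P$. We also have $q_{wA}=q_A$ for $w\in W$, and
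$$
q_{A+\kappa}=q_A+8(c_A,\kappa)+4\|\kappa\|^2 .
$$
So $q_A-4\|c_A\|^2$ does not depend on $A$. As $g_{A_0}=1$,
\begin{equation}\label{q}
q_A=4\big(\|c_A\|^2-\|c_{A_0}\|^2\big).
\end{equation}
Differentiating \eqref{wall-R} gives $c_A+c_{A'}=k\alpha+2c^M_B$. In particular,
\begin{equation}\label{proj}
\text{the projection of $c_A$ to $\alpha^\perp$ is $c^M_B$.}
\end{equation}
All of these data decompose over the components of $\Delta$.

\begin{lemma}\label{lemma-c}
The point $c_{A_0}$ is the point $c$ of \eqref{def-c}. We have $|\langle c,\alpha^\vee\rangle|\leq1$ for every root $\alpha$, with strict inequality if $\alpha$ is simple.
\end{lemma}

\begin{proof}
Let $\Delta$ be irreducible, with highest short root $\beta_1$. In rank one, $A'=A_0+\beta_1/2$ gives $2c_{A_0}+\beta_1/2=\beta_1$, as required.

Let $l\geq2$, and use induction on $l$. For every wall of $A_0$, the alcove $B$ is the fundamental alcove of $M$. Applying \eqref{proj} to the wall $\langle\lambda,\beta_1^\vee\rangle=1$ shows that $c_{A_0}$ and $c$ have the same projection to $\beta_1^\perp$. Since $\Delta$ is not of type $A$, some simple root $\alpha$ is orthogonal to $\beta_1$. Then $\beta_1$ is the highest short root of its component in $M_\alpha$. Applying \eqref{proj} to the wall $\alpha^\perp$ gives $\langle c_{A_0},\beta_1^\vee\rangle=1/2=\langle c,\beta_1^\vee\rangle$. So $c_{A_0}=c$.

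For a root $\alpha$, put $n_j=\langle\alpha,\beta_j^\vee\rangle$ and $n'_j=\langle\beta_j,\alpha^\vee\rangle$. These integers have the same sign. From $2\alpha=\sum n_j\beta_j$ we get $\sum n_jn'_j=4$. Hence $|\langle c,\alpha^\vee\rangle|=\frac14|\sum n'_j|\leq1$. If equality holds, then $\pm2\alpha$ is a sum of distinct roots $\beta_j$. This is impossible for simple $\alpha$.
\end{proof}

The set $\{x\mid|\langle x,\alpha^\vee\rangle|\leq1\text{ for all }\alpha\in\Delta\}$ is $W\overline{A_0}$. It consists of the points of minimal norm in their $W\ltimes Q$-orbits. So Lemma \ref{lemma-c} and \eqref{q} give $q_A\geq0$, with equality exactly when $c_A\in W\overline{A_0}$.

\begin{lemma}\label{lemma-mirror}
If $\Delta$ is irreducible and $q_A=0$, then $A$ has a wall passing through the origin.
\end{lemma}

\begin{proof}
Up to $W$, we have $A=A_0-\kappa$ with $\kappa\in Q$. Then $|\langle c-\kappa,\alpha^\vee\rangle|\leq1$ for all roots $\alpha$. By Lemma \ref{lemma-c}, $\langle\kappa,\alpha^\vee\rangle\in\{0,\pm1\}$ for simple $\alpha$, and $\langle\kappa,\beta_1^\vee\rangle\in\{0,1\}$.

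If $\langle\kappa,\alpha^\vee\rangle=0$ for some simple $\alpha$, then $\alpha^\perp$ is a wall of $A$. Otherwise $\langle\kappa,\beta_1^\vee\rangle$ is congruent modulo $2$ to the height $h-1$ of the highest coroot $\beta_1^\vee$. The Coxeter number $h$ is even since $-1\in W$. So $\langle\kappa,\beta_1^\vee\rangle=1$, and $\beta_1^\perp$ is a wall of $A$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Put $A=yA_0$. The module $X(\lambda,\lambda)$ is irreducible, so it has the signature of $A$. It is therefore unitary if and only if $g_A=1$. In view of \eqref{q} and $q_A\geq0$, it remains to show that $q_A=0$ implies $g_A=1$.

We use induction on the rank. The number $q_A$ is a sum of non-negative contributions from the components, so we may take $\Delta$ irreducible. By Lemma \ref{lemma-mirror}, \eqref{wall} holds with $k=0$ and $A'=s_\alpha A$ for some $\alpha$. Thus $g_A=\Av(g^M_B)$, and $q^M_B=q_A=0$. By induction $g^M_B=1$, and so $g_A=1$.

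Finally, each $W$-orbit of alcoves contains exactly one alcove $A_0-\kappa$ with $\kappa\in Q$. It is unitary if and only if $\|c-\kappa\|=\|c\|$.
\end{proof}

Table \ref{table} lists the outcome for the simple groups with $-1\in W$, in the usual coordinates. By Section \ref{sec-red}, it determines the irreducible unitary principal series with real infinitesimal character for every $G$, including $E_6$.

\begin{table}[ht]
\centering
\caption{Dominant unitary alcoves}\label{table}
\begin{tabular}{l|c|r}
$\Delta$ & $c$ & number\\
\hline
$B_n$ $(n\geq1)$ & $\frac14(e_1+\dots+e_n)$ & $1$\\
$C_n$ & $\frac12(e_1+e_3+e_5+\cdots)$ & $2^{\lfloor(n-1)/2\rfloor}$\\
$D_{2n}$ & $\frac12(e_1+e_3+\dots+e_{2n-1})$ & $2^{n-1}$\\
$G_2$, $F_4$ & half of a short root & $2$\\
$E_7$ & a shallow hole of $Q$ & $8$\\
$E_8$ & a deep hole of $Q$ & $16$
\end{tabular}
\end{table}

\begin{example}
For $F_4$ we have $\beta_j=e_j$ and $c=\frac14(1,1,1,1)$. The nearest points of $Q$ are $0$ and $2c$. The alcove $A_0-2c$ is separated from the origin by exactly two hyperplanes. So an irreducible $X(\lambda,\lambda)$ with $\lambda$ dominant is unitary if and only if
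$$
2\lambda_1<1\qquad\text{or}\qquad
\lambda_1+\lambda_2+\lambda_3-\lambda_4<1<\lambda_1+\lambda_2+\lambda_3+\lambda_4 .
$$
\hfill\qed
\end{example}

\section{Regular infinitesimal character}

We prove Theorem D. We may assume that $\xi$ is dominant for $\Delta_\lambda^+$. Since $X$ has maximal annihilator, $a=|\Delta_\lambda^+|$, and in the Grothendieck group
$$
X_\xi=\pm\sum_{u\in W_\lambda}\sgn(u)\,X(u\xi,-s\xi),
$$
see \cite{BV}. Here the sign and $s\in W$ do not depend on $\xi$. The element $s$ preserves $\Delta_\lambda$ because $\lambda+s\lambda\in P$. Write $m_\xi$ and $f_\xi$ for the two functions attached to $X_\xi$, with $f_\lambda=m_\lambda$.

The group $W_\lambda$ has no linear invariants, so it has no anti-invariant polynomial of degree $a+1$. Therefore
\begin{align*}
\Gamma_t(m_\xi)&=\pm e^{-2t\|\xi\|^2}\sum_u\sgn(u)e^{-2t(u\xi,s\xi)}\\
&=k\,\pi(\xi)^2t^a\big(1-2\|\xi\|^2t+O(t^2)\big),
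\end{align*}
with $k>0$ independent of $\xi$.

By Theorem A, $C_X$ is anti-invariant under $W_\lambda$, since every other irreducible representation occurs in a degree less than $a$. Completing the square in the Gaussian gives
\begin{align*}
\Gamma_t(f_\xi)&=e^{-4t\|\xi\|^2}\big(e^{t\nabla^2}C_X\big)(4it\xi)\\
&=\pi(\xi)t^a\big(k'+(k''-4k'\|\xi\|^2)t+O(t^2)\big),
\end{align*}
with $k',k''$ independent of $\xi$. Taking $\xi=\lambda$ yields $k'=k\pi(\lambda)$ and $k''=2k'\|\lambda\|^2$.

Both $m_\xi$ and $f_\xi$ vanish to order $2a$, and their parts of degree $2a$ are multiples of $\Av(\pi^2)$. Lemma \ref{lemma-pos} for $m_\xi-f_\xi$ gives $\pi(\xi)\geq\pi(\lambda)$. If equality holds, then these parts agree, and
$$
\Gamma_t(m_\xi-f_\xi)=2k\,\pi(\lambda)^2\big(\|\xi\|^2-\|\lambda\|^2\big)t^{a+1}+O(t^{a+2}).
$$
A second application of Lemma \ref{lemma-pos} gives $\|\xi\|\geq\|\lambda\|$.\hfill\qed

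\begin{example}
In type $D_{p+q}$ with $p,q\geq2$, consider the spherical module with
$$
\lambda=(p-\tfrac12,\dots,\tfrac12;\ q-1,\dots,0).
$$
Adding a half-spin weight gives $\xi=(p-1,\dots,0;\ q-\frac12,\dots,\frac12)$, and $\pi(\xi)=2^{q-p}\pi(\lambda)$. So unitarity forces $p\leq q$. This is the condition found in \cite{BDW} for the unipotent representations from which the Dirac series of type $D$ is built.\hfill\qed
\end{example}

\end{document}
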